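# Short proofs for pathwise stochastic integrals in model free finance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkowski and Prömel constructed a model free Itô integral, proved that it lifts every typical price path to a rough path, and showed that the resulting rough path integrals are limits of non-anticipating Riemann sums. We give short, self-contained proofs of these three theorems. One explicit trading strategy bounds the gains of a step function on any interval where the price oscillates little. This bound yields the integral, the quadratic variation, and an explicit control for the path and its area together. The Riemann sum theorem follows by treating the compensator as a discrete Young integral.

## 1. Introduction

This paper revisits the two integration theories of Perkowski and Prömel [PP]. Both are set in Vovk's framework, where a set of price paths is negligible if it can be superhedged at arbitrarily small cost. The central result, [PP, Theorem 4.12], says that a typical price path and its Itô area form a $p$-rough path for every $p\in(2,3)$. Its statement uses the model free Itô integral of [PP, Theorem 3.5], and its financial meaning comes from the Riemann sum representation of [PP, Theorem 4.19]. We prove all three from the definitions.

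The original proof of the rough path property starts from Vovk's theorems on the quadratic variation [V12] and the $p$-variation [V08] of typical paths. A pathwise Hoeffding inequality gives a global rate of convergence for the Riemann sums of $\int S\otimes dS$. Young's point removal argument estimates these sums locally, and the two bounds are balanced by optimizing several exponents.

We localize the trading strategy instead. On an interval where the price moves by at most $\delta$, an integrand bounded by $a$ gains at most $a\delta$, up to a factor with exponential tails (Lemma 2.2). Quadratic variation does not enter this estimate. It follows that the area is $O(n4^{-n})$ on each of the $O(4^n)$ successive intervals on which the price moves by $2^{-n}$. The rough path property then reduces to
$$\sum_n 4^n(n4^{-n})^{p/2}<\infty,\qquad p>2 .$$
The Hoeffding inequality, the point removal and the optimization all drop out of this proof. The existence of the quadratic variation and the finiteness of the $p$-variation become conclusions.

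For the Riemann sum theorem, [PP] interpolate linearly, pass to the Stratonovich rough path, invoke the continuity of rough integration, and convert back. We compare the two integrals directly, by applying one inequality for finite sums twice. This gives a rate of convergence and does not need continuity of the integrand.

One hypothesis of that theorem has to be read with care: the *oscillation* of the path on the partition intervals must tend to zero. In [PP] only the increments are mentioned, but the proof uses the oscillation. Appendix A shows that the conclusion always fails without this condition, so nothing is lost by imposing it.

*Plan of the paper.* Section 2 contains the trading strategy. Section 3 constructs the Itô integral. Section 4 proves the rough path property and the Riemann sum theorem. From Section 3, the rough path property needs only the construction and Lemma 3.1. The Riemann sum theorem is independent of Sections 2 and 3.

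*Earlier work.* The closest precursor of Section 2 is Vovk's construction of the integral in [V16]. He uses the product strategy of Lemma 2.1 and the expansion of $|S|^2$ as two separate capital processes. Our step is to put the second inside the first, so that the quadratic terms cancel, and to use the result on every cell at every scale. The probabilistic counterpart of Lemma 2.2, exponential integrability of transforms of bounded martingales, is classical; see [Bu]. The sampling of integrands in Section 3 is that of Bichteler [Bi] and Karandikar [Ka]. Extensions of the model free integral are given in [ŁPP].

Liu and Prömel [LP] turn the argument of [PP] for the area into a deterministic criterion, which keeps the $p$-variation input, the point removal and the optimization. For semimartingales there are proofs by time change and Kolmogorov's criterion [CL], and by stopping times and martingale inequalities [CF, FZ]. From the latter tradition, for which see also [PX], we take the idea of bounding a variation by counting oscillations at dyadic scales.

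Allan, Liu and Prömel [ALP] avoid the Stratonovich detour in the Riemann sum theorem by using càdlàg rough paths and their stability estimates. Das, Kwossek and Prömel [DKP] extend the theorem to more general sums. Our Lemma 4.2 is Young's argument [Yo] with a truncation. Discrete estimates of this kind have been applied to weighted sums of Gaussian processes in [LT, LST].

*Notation and conventions.* Let $\Omega=C([0,T],\mathbb R^d)$, with coordinate process $S$ and raw filtration $(\mathcal F_t)$. We write $f_{s,t}=f_t-f_s$, $xy$ for the inner product, $x\otimes y=(x^iy^j)_{i,j}$, and $\|\cdot\|_\infty$ for the supremum over time. Indices start at $0$, and $\inf\emptyset=\infty$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the path, the exponents and the integrands, but not on running indices or times.

A *grid* is a sequence of stopping times $\rho_0=0,\rho_1,\dots$ with values in $[0,T]\cup\{\infty\}$, strictly increasing while finite, and eventually infinite for each $\omega$. Its *cells* are the intervals $[\rho_k,\rho_{k+1}\wedge T]$ with $\rho_k<T$. Finitely many grids and stopping times can be merged into one grid. A *step function* is a process $H=\sum_kh_k\mathbf 1_{[\rho_k,\rho_{k+1})}$ with $\mathcal F_{\rho_k}$-measurable $h_k\colon\Omega\to\mathbb R^d$. We set
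$$\Delta_k(t)=S_{\rho_k\wedge t,\rho_{k+1}\wedge t},\qquad (H\cdot S)_t=\sum_kh_k\Delta_k(t).$$
Refining the grid does not change $H\cdot S$. *Sampling* an adapted càdlàg process $F$ on a grid means taking $h_k=F_{\rho_k}$.

## 2. Superhedging estimates

### 2.1. The outer measure

A step function is a *simple strategy* if each $h_k$ is bounded. It belongs to $\mathcal H_\lambda$ if in addition $H\cdot S\ge-\lambda$ for all times and paths. As in [PP], for $X\colon\Omega\to[0,\infty]$ and $B\subseteq\Omega$ let
$$\overline E[X]=\inf\Big\{\lambda>0:\ \exists (H^n)\subseteq\mathcal H_\lambda,\ \liminf_n\big(\lambda+(H^n\cdot S)_T\big)\ge X\text{ on }\Omega\Big\},\qquad \overline P(B)=\overline E[\mathbf 1_B].$$
A property holds for *typical price paths* if it holds outside a set with $\overline P=0$.

The functional $\overline E$ is monotone and positively homogeneous, and $\overline P\le1$. It is also countably subadditive: if $(H^{j,n})_n$ superhedges $X_j$ from capital $\lambda_j$, then by Fatou's lemma for series $(\sum_{j\le n}H^{j,n})_n$ superhedges $\sum_jX_j$ from capital $\sum_j\lambda_j$. In particular, the first Borel–Cantelli lemma holds for $\overline P$.

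We use Ville's inequality in the following form.

**Lemma 2.1.** *For each $n$ let $H^n$ be a simple strategy, written on a grid for which the gains $x^n_k(t)=h^n_k\Delta^n_k(t)$ always satisfy $|x^n_k(t)|\le1/2$. Then for all $y\in\mathbb R$,*
$$\overline P\Big(\liminf_n\,\sup_t\sum_k\log\big(1+x^n_k(t)\big)\ge y\Big)\le e^{-y}.$$

*Proof.* We may assume $y>0$. The positive continuous process $K^n_t=\prod_k(1+x^n_k(t))$ equals $1+(G^n\cdot S)_t$, where $G^n$ holds the position $K^n_{\rho^n_k}h^n_k$ on the $k$th cell. This position is bounded, since $K^n_{\rho^n_k}\le(3/2)^k$. For $1<z<e^y$, stop trading when $K^n$ reaches $z$ and divide by $z$. The resulting strategies superhedge the event from capital $1/z$. ∎

### 2.2. A local exponential inequality

The next lemma is the key estimate. The strategy in its proof adds to the integrand a bet that the price returns to its starting point. The profit from this bet pays for the quadratic loss in the logarithm.

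**Lemma 2.2.** *Let $a,\delta>0$, let $H$ be a step function with $|H|\le a$, let $\sigma$ be a stopping time, and let $\tau=\inf\{t\ge\sigma:|S_{\sigma,t}|\ge\delta\}$. Then $Y_t=(H\cdot S)_{\sigma\wedge t,\tau\wedge t}$ satisfies*
$$\overline P\big(\|Y\|_\infty\ge8a\delta y\big)\le3e^{-y},\qquad y>0 .$$

*Proof.* Write $H$ on a grid containing $\sigma$ and $\tau$. All sums below run over the $k$ with $\sigma\le\rho_k<\tau$. For these $k$ take the position
$$h_k=\frac{H_{\rho_k}}{8a\delta}-\frac{S_{\sigma,\rho_k}}{8\delta^2},$$
and otherwise do not trade. Then $|h_k|\le1/(4\delta)$ and $|\Delta_k(t)|\le2\delta$, so the gains $x_k=h_k\Delta_k(t)$ satisfy $|x_k|\le1/2$. Telescoping gives
$$2\sum S_{\sigma,\rho_k}\Delta_k(t)+\sum|\Delta_k(t)|^2=|S_{\sigma\wedge t,\tau\wedge t}|^2\le\delta^2 .$$
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain
$$\sum\log(1+x_k)\ \ge\ \frac{Y_t}{8a\delta}-\frac{\sum S_{\sigma,\rho_k}\Delta_k(t)}{8\delta^2}-\frac{\sum|\Delta_k(t)|^2}{16\delta^2}\ \ge\ \frac{Y_t}{8a\delta}-\frac1{16}.$$
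Apply Lemma 2.1 to the constant sequence given by this strategy, and repeat with $-H$. The resulting bound is $2e^{1/16-y}\le3e^{-y}$. ∎

Define the *dyadic grid* of level $n$ by
$$\tau^n_0=0,\qquad\tau^n_{k+1}=\inf\{t\ge\tau^n_k:|S_{\tau^n_k,t}|\ge2^{-n}\},$$
and denote its cells by $J^n_k$, $0\le k<N_n$.

**Corollary 2.3.** *Let $(H^m)$ be step functions with $|H^m|\le a_m$ for constants $a_m>0$. Then for typical price paths, and all $m,n$ and $k<N_n$,*
$$|(H^m\cdot S)_{s,t}|\lesssim a_m2^{-n}\log(m+n+k+2),\qquad s,t\in J^n_k. \tag{1}$$
*In particular,*
$$\|H^m\cdot S\|_\infty\lesssim a_m\log(m+2). \tag{2}$$

*Proof.* Use Lemma 2.2 with $\sigma=\tau^n_k$, $\delta=2^{-n}$ and $y=4\log(m+n+k+2)$. The bounds $3(m+n+k+2)^{-4}$ are summable over $(m,n,k)$. So a typical path lies in only finitely many of the exceptional events, and these are absorbed into the constant. For (2), sum (1) over the finitely many cells of level $0$. ∎

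## 3. The model free Itô integral

Let $F$ be an adapted càdlàg process with values in $\mathbb R^d$. Call a sequence of step functions $(F^m)$ a *fast approximation* of $F$ if $|F^m-F|\le C2^{-m}$ for a deterministic $C$. A standard one is obtained by sampling $F$ on the grid
$$\rho_0=0,\qquad\rho_{k+1}=\inf\Big\{t:\sup_{s\le t}|F_s-F_{s\wedge\rho_k}|\ge2^{-m}\Big\}.$$
These are stopping times because the supremum is adapted, nondecreasing and right-continuous in $t$. They increase strictly by right-continuity of $F$, and they do not accumulate because $F$ has left limits. With this standard approximation, define the adapted $[-\infty,\infty]$-valued process
$$\int_0^tF\,dS=\liminf_m\,(F^m\cdot S)_t .$$
We write $\int S^i\,dS^j$ for the integral of $S^ie_j$, where $e_j$ is the $j$th unit vector, and set
$$\langle S^i\rangle_t=(S^i_t)^2-(S^i_0)^2-2\int_0^tS^i\,dS^i,\qquad\langle S\rangle=\sum_i\langle S^i\rangle .$$

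**Lemma 3.1.** *Each of the following convergences is uniform in $t$ for typical price paths.*

1. *If $(G^m)$ is a fast approximation of $F$, then $G^m\cdot S\to\int F\,dS$.*
2. *If sampling $S^i$ on the grids $(\rho^m_k)_k$ gives a fast approximation of $S^i$, then $\sum_k\big(S^i_{\rho^m_k\wedge t,\rho^m_{k+1}\wedge t}\big)^2\to\langle S^i\rangle_t$.*

*Proof.* By (2), both $\|(F^{m+1}-F^m)\cdot S\|_\infty$ and $\|(G^m-F^m)\cdot S\|_\infty$ are $O(2^{-m}\log(m+2))$, which is summable. This proves the first claim. The second follows from it by summing $(y-x)^2=y^2-x^2-2x(y-x)$ over the cells. ∎

The grids used in [PP] to define $\langle S^i\rangle$ are covered by the second claim, so $\langle S\rangle$ agrees with their quadratic variation for typical paths. For such paths $\langle S\rangle_t\le\langle S\rangle_T$, since the sum at time $t$ exceeds the sum at time $T$ by at most one vanishing term.

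The distances of [PP] are
$$d_\infty(X,Y)=\overline E\big[\|X-Y\|_\infty\wedge1\big],\qquad d_c(X,Y)=\overline E\big[(\|X-Y\|_\infty\wedge1)\mathbf 1_{\{\langle S\rangle_T\le c\}}\big],$$
and $d_{\rm loc}=\sum_{n\ge1}2^{-n}d_{2^n}$.

**Theorem 3.2** (cf. [PP, Theorem 3.5]). *The process $\int F\,dS$ is adapted, and it is continuous for typical price paths. Up to null sets it is linear in $F$, and it equals $F\cdot S$ if $F$ is a step function. For all $a,b,c>0$,*
$$\overline P\Big(\Big\|\int F\,dS\Big\|_\infty\ge ab\sqrt c,\ \|F\|_\infty\le a,\ \langle S\rangle_T\le c\Big)\le2e^{-b^2/2}, \tag{3}$$
*and for all adapted càdlàg $F,G$,*
$$d_{\rm loc}\Big(\int F\,dS,\int G\,dS\Big)\le9\,d_\infty(F,G)^{1/2}. \tag{4}$$
*In particular, $d_{\rm loc}(G^n\cdot S,\int F\,dS)\to0$ for all step functions $G^n$ with $d_\infty(G^n,F)\to0$.*

*Proof.* The assertions before (3) follow from the definition and Lemma 3.1.

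For (3), put $\lambda=b/(a\sqrt c)$ and $H^m=\lambda F^m\mathbf 1_{\{|F^m|\le a\}}$, with $(F^m)$ the standard approximation. Write $H^m$ on a grid refining the dyadic grid of level $m$. Its gains satisfy $|x^m_k(t)|\le\lambda a|\Delta^m_k(t)|\le\lambda a2^{1-m}$, so Lemma 2.1 applies after discarding finitely many $m$. Consider a typical path with $\|F\|_\infty\le a$ and $\langle S\rangle_T\le c$. On it $H^m=\lambda F^m$. Hence Lemma 3.1 and $\log(1+x)=x-(\frac12+o(1))x^2$ give, for every $t$,
$$\liminf_m\sum_k\log\big(1+x^m_k(t)\big)\ge\lambda\int_0^tF\,dS-\frac{\lambda^2a^2c}2 .$$
If $\int_0^tF\,dS\ge ab\sqrt c$, the right side is at least $b^2/2$. Lemma 2.1, applied for $F$ and for $-F$, proves (3).

For (4), let $X=\|\int(F-G)\,dS\|_\infty$, $a\in(0,1]$ and $B=\{\|F-G\|_\infty\le a,\ \langle S\rangle_T\le c\}$. Then
$$(X\wedge1)\mathbf 1_{\{\langle S\rangle_T\le c\}}\le\frac{\|F-G\|_\infty\wedge1}a+a\sqrt c\Big(1+\sum_{b=1}^\infty\mathbf 1_{B\cap\{X\ge ab\sqrt c\}}\Big).$$
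By (3) and $\sum_{b\ge1}e^{-b^2/2}<1$, we get $d_c(\int F\,dS,\int G\,dS)\le d_\infty(F,G)/a+3a\sqrt c$. Take $a=d_\infty(F,G)^{1/2}$, or let $a\to0$ if this is zero, and sum over $c=2^n$ with weights $2^{-n}$. ∎

**Remark 3.3.** The bounds (3) and (4) imply those of [PP], which have $2e^{-b^2/(2d)}$ and the exponent $1/2-\varepsilon$. Since $\langle S\rangle_T$ is finite for typical paths, the last assertion of the theorem determines the integral up to null sets. So it is the integral of [PP].

## 4. Rough paths above typical price paths

### 4.1. Areas and their discretizations

A *control* is a continuous function $c(s,t)\ge0$ on $\{0\le s\le t\le T\}$ which vanishes on the diagonal and is superadditive: $c(s,u)+c(u,t)\le c(s,t)$. Fix a continuous path $S$ and a continuous function $I\colon[0,T]\to\mathbb R^{d\times d}$, and put
$$A(s,t)=I_{s,t}-S_s\otimes S_{s,t}.$$
This *area* automatically satisfies Chen's relation
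$$A(s,t)=A(s,u)+A(u,t)+S_{s,u}\otimes S_{u,t},\qquad s\le u\le t. \tag{5}$$
For $p\in(2,3)$, the pair $(S,A)$ is a *$p$-rough path* if $|S_{s,t}|^p+|A(s,t)|^{p/2}$ is bounded by a control.

Given partitions $\pi^n$ of $[0,T]$, whose intervals we again call cells, let
$$I^n_t=\sum_{[u,v]\in\pi^n}S_u\otimes S_{u\wedge t,v\wedge t},\qquad A^n(s,t)=I^n_{s,t}-S_s\otimes S_{s,t},\qquad D^n=I-I^n .$$
Then $A(s,t)-A^n(s,t)=D^n_{s,t}$. Inside a cell this reads
$$A(s,t)=D^n_{s,t}-S_{u,s}\otimes S_{s,t},\qquad[s,t]\subseteq[u,v]\in\pi^n. \tag{6}$$

**Assumption (RIE).** Let $p\in(2,3)$. We have $\|D^n\|_\infty\to0$ and
$$\eta_n:=\max_{[u,v]\in\pi^n}\ \max_{t\in[u,v]}|S_{u,t}|\to0 .$$
Moreover, there is a control $c$ such that $|S_{s,t}|^p\le c(s,t)$ for all $s\le t$, and $|A^n(s,t)|^{p/2}\le c(s,t)$ for all $n$ and all points $s\le t$ of $\pi^n$.

### 4.2. The Itô rough path

**Theorem 4.1** (cf. [PP, Theorem 4.12]). *Let $I=(\int S^i\,dS^j)_{i,j}$ be the model free Itô integral. For typical price paths and every $p>2$ there is a continuous increasing function $\varphi$ on $[0,T]$ such that*
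$$|S_{s,t}|^p+|A(s,t)|^{p/2}\lesssim\varphi_{s,t},\qquad s\le t .$$
*Thus $S$ has finite $p$-variation and $A$ has finite $p/2$-variation. For $p\in(2,3)$, the pair $(S,A)$ is a $p$-rough path, and (RIE) holds along the dyadic grids.*

*Proof.* Let $\pi^n$ be the partition into the cells $J^n_k$, and let $S^n$ be $S$ sampled on the dyadic grid of level $n$. Put $\gamma_n=(n+1)4^{-n}$. We work on a typical path.

*Counting the cells.* By Lemma 3.1, $\|D^n\|_\infty\to0$ and
$$(N_n-1)4^{-n}\le\sum_{[u,v]\in\pi^n}|S_{u,v}|^2\longrightarrow\langle S\rangle_T .$$
Hence $N_n\lesssim4^n$.

*The area on a cell.* Apply (1) to $H^m=(S^{m+1}-S^m)^ie_j$, with $a_m=2^{1-m}$. For $m\ge n$ and $k<N_n$, the logarithm in (1) is $O(m+1)$. So for $\ell\ge n$ and $s,t$ in one cell of $\pi^n$,
$$|D^\ell_{s,t}|\le\sum_{m\ge\ell}|(I^{m+1}-I^m)_{s,t}|\lesssim\sum_{m\ge n}(m+1)2^{-m-n}\lesssim\gamma_n .$$
Increments of $S$ inside this cell are at most $2^{1-n}$, so (6) gives
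$$|S_{s,t}|^2+|A(s,t)|+\sup_{\ell\ge n}|D^\ell_{s,t}|\lesssim\gamma_n. \tag{7}$$
An interval which contains no cell of $\pi^n$ is covered by at most two adjacent cells. By (5), estimate (7) holds for all such intervals $[s,t]$ as well.

*The control.* Let $\varphi^n$ start at $0$ and increase linearly by $1$ across each cell of $\pi^n$. Define
$$\varphi=\sum_n\gamma_n^{p/2}\varphi^n .$$
The series converges uniformly, because $\sum_n\gamma_n^{p/2}N_n<\infty$ for $p>2$.

Let $s<t$. If $[s,t]$ contains no cell of any level, then $S_{s,t}$ and $A(s,t)$ vanish by (7). Otherwise let $n$ be the least level at which it contains a cell, so that $\varphi_{s,t}\ge\gamma_n^{p/2}$. For $n\ge1$, estimate (7) at level $n-1$ and $\gamma_{n-1}\le4\gamma_n$ yield
$$|S_{s,t}|^2+|A(s,t)|+\sup_{\ell\ge n}|D^\ell_{s,t}|\lesssim\gamma_n\le\varphi_{s,t}^{2/p}. \tag{8}$$
For $n=0$ the same holds because the left side is bounded. This proves the asserted inequality.

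Finally, if $s<t$ are points of $\pi^\ell$, then $n\le\ell$. So (8) also bounds $A^\ell(s,t)=A(s,t)-D^\ell_{s,t}$, and (RIE) holds with $c(s,t)$ a multiple of $\varphi_{s,t}$. ∎

### 4.3. Convergence of non-anticipating Riemann sums

This subsection is deterministic. Let $p\in(2,3)$ and $q>0$ satisfy $\theta:=2/p+1/q>1$, and let $1/r=1/p+1/q$. A pair $(F,F')$ is *controlled* by $S$ if $F'$ has finite $q$-variation and $R(s,t)=F_{s,t}-F'_sS_{s,t}$ has finite $r$-variation. Equivalently, the superadditive function
$$w_F(s,t)=\sup_\pi\sum_{[u,v]\in\pi}\big(|F'_{u,v}|^q+|R(u,v)|^r\big)$$
is finite, where $\pi$ ranges over the partitions of $[s,t]$. Arguing componentwise, we take $F$ real-valued and $F'$ a row vector. The *rough path integral* $\int_0^tF\,dS$ of [Gu] is the limit of the sums of
$$\Xi(u,v)=F_uS_{u,v}+F'_uA(u,v)$$
over partitions of $[0,t]$ with mesh tending to zero.

For a function $\Gamma$ of two times, write $\delta\Gamma(s,u,v)=\Gamma(s,u)+\Gamma(u,v)-\Gamma(s,v)$.

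**Lemma 4.2.** *Let $w\ge0$ be superadditive, let $\varepsilon\ge0$, and let $u_0<\dots<u_N$ with $N\ge1$. Suppose that $|\delta\Gamma(s,u,v)|\le\varepsilon\wedge w(s,v)^\theta$ for all $s<u<v$ among these points. Then*
$$\Big|\sum_{k<N}\Gamma(u_k,u_{k+1})-\Gamma(u_0,u_N)\Big|\le\frac{2\theta}{\theta-1}\,\varepsilon^{1-1/\theta}\,w(u_0,u_N).$$

*Proof.* Put $W=w(u_0,u_N)$ and remove the interior points one at a time. When $j$ of them remain, superadditivity provides one whose neighbours $s,v$ satisfy $w(s,v)\le2W/j$. Removing it changes the sum by at most $\varepsilon\wedge(2W/j)^\theta$. The total change is at most $\int_0^\infty\varepsilon\wedge(2W/x)^\theta\,dx$, which is the stated bound. ∎

**Theorem 4.3** (cf. [PP, Theorem 4.19]). *Assume (RIE), and put $\varepsilon_n=\eta_n+\|D^n\|_\infty$. Then $(S,A)$ is a $p$-rough path, and every controlled pair $(F,F')$ satisfies*
$$\sup_{t\le T}\Big|\int_0^tF\,dS-\sum_{[u,v]\in\pi^n}F_uS_{u\wedge t,v\wedge t}\Big|\lesssim\varepsilon_n^{1-1/\theta}\longrightarrow0 .$$

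*Proof.* By (6),
$$|S_{s,t}|+|A(s,t)|\lesssim\varepsilon_n\qquad\text{if $[s,t]$ lies in a cell of }\pi^n. \tag{9}$$
For any other interval $[s,t]$, let $u\le v$ be the first and last points of $\pi^n$ in it. Then (5) and (9) give $A(s,t)=A^n(u,v)+O(\varepsilon_n)$. In both cases $|A(s,t)|\le c(s,t)^{2/p}+O(\varepsilon_n)$. Letting $n\to\infty$ shows $|A|^{p/2}\le c$, so $(S,A)$ is a $p$-rough path.

Put $w=c+w_F$. Fix $n$ and $t>0$, and let $0=u_0<\dots<u_N=t$ consist of $t$ and the points of $\pi^n$ before $t$. By (5),
$$\delta\Xi(s,u,v)=R(s,u)S_{u,v}+F'_{s,u}A(u,v).$$
This is $O(w(s,v)^\theta)$, since $1/r+1/p=1/q+2/p=\theta$. Inside a cell it is also $O(\varepsilon_n)$, by (9) and the boundedness of $R$ and $F'$. Apply Lemma 4.2 to a partition of each $[u_k,u_{k+1}]$, sum over $k$, and let the mesh tend to zero. This gives
$$\int_0^tF\,dS=\sum_{k<N}\Xi(u_k,u_{k+1})+O\big(\varepsilon_n^{1-1/\theta}\big). \tag{10}$$

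It remains to remove the compensator. By (6),
$$\Xi(u_k,u_{k+1})=F_{u_k}S_{u_k,u_{k+1}}+\Gamma(u_k,u_{k+1}),\qquad\text{where }\Gamma(u,v)=F'_uD^n_{u,v}=O(\varepsilon_n).$$
For points $s<u<v$ of $\pi^n$ we have $|D^n_{u,v}|=|A(u,v)-A^n(u,v)|\le2c(u,v)^{2/p}$, and therefore
$$|\delta\Gamma(s,u,v)|=|F'_{s,u}D^n_{u,v}|\lesssim\varepsilon_n\wedge w(s,v)^\theta .$$
Lemma 4.2 on the points $u_0,\dots,u_{N-1}$ (not needed if $N=1$) now yields
$$\sum_{k<N}\Gamma(u_k,u_{k+1})=\Gamma(0,u_{N-1})+\Gamma(u_{N-1},t)+O\big(\varepsilon_n^{1-1/\theta}\big)=O\big(\varepsilon_n^{1-1/\theta}\big).$$
No constant depends on $t$ or $n$, so together with (10) this proves the theorem. ∎

**Remark 4.4.** The argument for (10) also proves that the rough path integral exists. It shows that refining a partition changes the sum of $\Xi$ by $O(\varepsilon^{1-1/\theta})$ whenever $|S_{u,v}|+|A(u,v)|\le\varepsilon$ inside its cells. By uniform continuity, $\varepsilon$ can be taken to zero with the mesh, so the sums are Cauchy.

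## Appendix A: The oscillation condition

In place of $\eta_n\to0$, the assumption printed in [PP] asks that $\max_{[u,v]\in\pi^n}|S_{u,v}|\to0$. Read literally, this is too weak. Take $d=T=1$, $S_t=t(1-t)$ and $\pi^n=\{0,1\}$. Then $I^n=0$, and the printed assumption holds with $c(s,t)=t-s$. The pair $F_t=t$, $F'=0$ is controlled with $q=p$. Its Riemann sums vanish, whereas $\int_0^1F\,dS=-1/6$.

In fact, for every continuous $S$ and all partitions $\pi^n$, uniform convergence of the Riemann sums of this one integrand to its integral forces $\eta_n\to0$. On a cell $[a_n,b_n]$, the increment of the error between $a_n$ and $t$ is
$$\int_{a_n}^t(u-a_n)\,dS_u=(t-a_n)S_t-\int_{a_n}^tS_u\,du ,$$
and it must tend to zero uniformly. If $\eta_n\not\to0$, then along a subsequence there are cells converging to an interval $[a,b]$ on which $S$ is not constant. In the limit, $(t-a)S_t=\int_a^tS_u\,du$ on $(a,b)$. So $S$ is differentiable there with $(t-a)\frac{d}{dt}S_t=0$, a contradiction.

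Theorem 4.3 therefore covers every path and sequence of partitions that satisfies the printed assumption and for which the conclusion of [PP, Theorem 4.19] is true.
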